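\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Qu}{Q\langle u\rangle}
\newcommand{\Ru}{R\langle u\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{assumption}[definition]{Assumption}

\begin{document}

\title[Blocks with abelian inertial quotient]{Isotypies and the refinements of the Alperin--McKay conjecture for blocks with abelian inertial quotient}
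\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider blocks of arbitrary finite groups which have an abelian defect group and whose inertial quotient is cyclic or, more generally, abelian with trivial K\"ulshammer--Puig class. For these blocks we prove the Isaacs--Navarro congruence for character degrees, by means of a bijection which also commutes with the inertia subgroup of Navarro's Galois group. We prove Brou\'e's isotypy conjecture for many of them, in particular whenever the inertial quotient is cyclic and its order has at most two prime divisors. Our proof combines the recent proof of the numerical Alperin weight conjecture with an extremal property of the character lattice. It does not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be a $p$-block of a finite group $G$ with defect group $D$, and let $c$ be its Brauer correspondent in $N=\mathrm N_G(D)$. According to the Alperin--McKay conjecture the sets $\Irr_0(b)$ and $\Irr_0(c)$ of height zero characters have the same size.

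Isaacs and Navarro expect that the degrees and the values of these characters are related as well. Let $\mathcal H$ be the group of automorphisms of $\mathbb Q^{\mathrm{ab}}$ which act on the roots of unity of order prime to $p$ as a power of $\zeta\mapsto\zeta^p$. Let $\mathcal I\le\mathcal H$ be the inertia subgroup, which fixes all these roots of unity. The following statement combines \cite[Conjecture B]{IN} and \cite[Conjecture B]{Nav04}, see \cite{Turull}.

\begin{conjecture}\label{refined}
There is an $\mathcal H_b$-equivariant bijection $f:\Irr_0(b)\to\Irr_0(c)$ such that $\chi(1)_{p'}\equiv\pm|G:N|_{p'}\,f(\chi)(1)_{p'}\pmod p$ for all $\chi\in\Irr_0(b)$.
\end{conjecture}

This holds for $p$-solvable groups \cite{Turull}. The block-free Galois statement was verified in defining characteristic by Ruhstorfer \cite{Ruh} and for $p=2$ by Ruhstorfer and Schaeffer Fry \cite{RSF}. The blockwise Galois statement has been reduced to simple groups by Chen \cite{Chen}. For abelian $D$ the expected reason for the congruence and for the $\mathcal I$-equivariance is the following conjecture of Brou\'e \cite{Broue}, which concerns all character values.

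\begin{conjecture}\label{isotypy}
If $D$ is abelian then $b$ and $c$ are isotypic.
\end{conjecture}

Conjecture \ref{isotypy} is known for many particular families of groups, see for example \cite{BMM,FH}. For arbitrary groups the known results restrict the inertial quotient $E$ of $b$ severely. They cover $|E|\le4$ by work of Usami and Puig \cite{Usami,PU1,PU2}, a few other small groups $E$, and the case where $[D,E]$ is cyclic \cite{Watanabe}. If $E$ is abelian and acts freely on $D\setminus\{1\}$, exceptional character theory relates the conjecture to the value of the number $l(b)$ of irreducible Brauer characters, see \cite[Section 10.5]{Lin}.

We consider blocks with $l(c)=|E|$. This condition forces $E$ to be abelian. It holds whenever $E$ is cyclic, and for all principal blocks with abelian $E$. We put no restriction on the action of $E$ in our first result.

\begin{theorem}\label{mainA}
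Suppose that $D$ is abelian and that $l(c)=|E|$. Then there is a bijection $f:\Irr(b)\to\Irr(c)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\chi(1)_{p'}\equiv\pm|G:N|_{p'}\,f(\chi)(1)_{p'}\pmod p$ for all $\chi\in\Irr(b)$.
\item The map $f$ is $\mathcal I$-equivariant.
\item If $u\in D$ and $\mathrm C_E(u)=1$, then the generalized decomposition numbers of $\chi$ and $f(\chi)$ at the subsections belonging to $u$ agree up to sign.
\end{enumerate}
\end{theorem}

In particular \cite[Conjecture B]{IN} holds for every block with abelian defect group and cyclic inertial quotient. Our second result concerns Brou\'e's conjecture.

\begin{theorem}\label{mainB}
Suppose that $D$ is abelian. Then $b$, $c$ and the unique block of $D\rtimes E$ are isotypic in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $E$ is cyclic and $|E|$ has at most two prime divisors.
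\item $l(c)=|E|$ and $D$ is generated by two elements.
\item $l(c)=|E|$ and $D\rtimes E$ is a direct product of a $p$-group and of Frobenius groups whose kernels are $p$-groups.
\end{enumerate}
\end{theorem}

Both theorems follow from Theorem \ref{net}, which describes all generalized decomposition numbers of $b$ in terms of a combinatorial object attached to $E$. The downward induction over the subgroups of $D$ in its proof is due to Puig and Usami \cite{PU1}. At each step one has to recognize an orthonormal basis from a sublattice, a problem which they solve separately for each group $E$. We show that the number of characters predicted by Alperin's weight conjecture is the largest number which the sublattice allows, and we analyse the case of equality. The numerical weight conjecture has recently been proved in the preprint \cite{OAI}. Our results depend on that work through Lemma \ref{count} only. The inequality which we use belongs to the method of quadratic forms of Brauer and of K\"ulshammer--Wada \cite{KW}.

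Our results fall short of the two conjectures, even for the blocks which we consider. We obtain nothing on the action of $\mathcal H/\mathcal I$. Moreover, the method cannot yield an isotypy for every abelian $E$, see Remark \ref{latin}.

The paper is organized as follows. Section \ref{notation} fixes notation. In Section \ref{blocks} we collect the information on the local blocks which we need. In Section \ref{nets} we introduce nets and state Theorem \ref{net}, whose proof occupies Section \ref{construction}. Theorems \ref{mainA} and \ref{mainB} are deduced in Sections \ref{galois} and \ref{iso}.

\section{Notation}\label{notation}

\subsection{Class functions}
As in \cite{NavBook} we fix a maximal ideal $\mathfrak p$ containing $p$ in the ring of algebraic integers. We denote the localization by $\cO$ and the residue field by $k$. A block $e$ of a finite group $H$ is identified with its idempotent in $\cO H$. Class functions are complex valued, are extended linearly to $\mathbb CH$, and carry the usual hermitian product. We write $\CF(H,e)$ for the span of $\Irr(e)$, and $\CF'(H,e)$ for its subspace of functions which vanish on $p$-singular elements. The set $\IBr(e)$, extended by zero, is a basis of $\CF'(H,e)$.

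\subsection{Brauer pairs}\label{pairs}
From now on $D$ is abelian. Fix a maximal $b$-Brauer pair $(D,b_D)$. For $Q\le D$ put $G_Q=\mathrm C_G(Q)$, and let $b_Q$ be the block of $G_Q$ with $(Q,b_Q)\le(D,b_D)$. Let $T=\mathrm N_G(D,b_D)$. The inertial quotient $E=T/G_D$ is a $p'$-group acting faithfully on $D$. We put $E_Q=\mathrm C_E(Q)$. The following facts are standard, see \cite{AB} and \cite[Chapters 5 and 9]{NavBook}.
\begin{enumerate}
\item The block $b_Q$ has maximal Brauer pair $(D,b_D)$ and inertial quotient $E_Q$. Its Brauer pairs contained in $(D,b_D)$ are the $(R,b_{QR})$ with $R\le D$.
\item If $g\in G$ and ${}^g(Q,b_Q)\le(D,b_D)$ then $g\in TG_Q$. The analogous statement holds in each group $G_R$.
\item The block $b_D$ has a unique irreducible Brauer character $\varphi$, and $\varphi(1)_p=|G_D:D|_p$. Its irreducible characters are the $\theta_\lambda$ with $\lambda\in\Irr(D)$, where $\theta_\lambda(us)=\lambda(u)\varphi(s)$ for $u\in D$ and $p$-regular $s\in G_D$.
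\end{enumerate}

For $u\in D$ the decomposition map $d^u=d^u_Q:\CF(G_Q,b_Q)\to\CF'(G_{\Qu},b_{\Qu})$ is given by $(d^uh)(s)=h(usb_{\Qu})$ for $p$-regular $s$. By Brauer's second main theorem and (2), the map $h\mapsto(d^uh)_{u\in D}$ is a bijection from $\CF(G_Q,b_Q)$ onto the set of families $(h_u)$ with $h_{{}^tu}={}^th_u$ for all $t\in\mathrm C_T(Q)$. Moreover
\begin{equation}\label{parseval}
\langle h,h'\rangle=\sum_u\langle d^uh,d^uh'\rangle,
\end{equation}
where $u$ runs over representatives of the $E_Q$-orbits on $D$.

For $\chi\in\Irr(b_Q)$ and $Q\le R\le D$ let $\chi_R(g)=\chi(gb_R)$, $g\in G_R$. This is the sum of those constituents of $\Res_{G_R}\chi$ which lie in $b_R$. The second main theorem, applied to the remaining constituents, gives
\begin{equation}\label{transitive}
(d^u_R\chi_R)(s)=\chi(usb_{\Ru}).
\end{equation}

Finally let $\zeta\in\Irr(D)$ be $E_Q$-stable and $\chi\in\Irr(b_Q)$. By the theorem of Brou\'e and Puig \cite{BP}, the class function $\zeta*\chi$ defined by $d^u(\zeta*\chi)=\zeta(u)\,d^u\chi$ is a generalized character. It has norm $1$ by \eqref{parseval}.

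\subsection{The group $L$}
Suppose that $E$ is abelian. Put $L=D\rtimes E$ and $L_Q=\mathrm C_L(Q)=D\rtimes E_Q$. Each group $L_Q$ has a single block, and the notation of \ref{pairs} applies to it. A function in $\CF'(L_Q)$ is determined by its restriction to $E_Q$. Hence $E$ acts trivially on $\CF'(L_Q)$.

For $F\le E$ we have $D=\mathrm C_D(F)\times[D,F]$, and both factors are $E$-stable. We denote the stabilizer of $\lambda\in\Irr(D)$ in $F$ by $F_\lambda$. If $F$ fixes $\lambda$, then $\hat\lambda$ denotes the extension of $\lambda$ to $DF$ which is trivial on $F$. Let
\[\cS=\{E_Q\mid Q\le D\}.\]
This set is closed under intersections, and $F\le E$ belongs to $\cS$ if and only if $F=\mathrm C_E(\mathrm C_D(F))$.

\begin{lemma}\label{coprime}
\begin{enumerate}[label=(\alph*)]
\item An abelian $p'$-group acting faithfully on a finite abelian $p$-group has a regular orbit.
\item We have $E_\lambda\in\cS$ for every $\lambda\in\Irr(D)$.
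\item If $F'<F$ are in $\cS$, then $F'=F_\lambda$ for some $1\ne\lambda\in\Irr(D/\mathrm C_D(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on the elements of order dividing $p$ is faithful and completely reducible. In a simple summand the stabilizer of a nontrivial element is the kernel of the action. A product of nontrivial elements, one from each summand, therefore lies in a regular orbit. This gives (a).

The character $\lambda$ is trivial on $[D,E_\lambda]$. So it is fixed by every element of $E$ which centralizes $\mathrm C_D(E_\lambda)$, and (b) follows.

For (c) write $D=\mathrm C_D(F)\times W\times[D,F']$ with $W=[\mathrm C_D(F'),F]$. The group $F/F'$ acts faithfully on $\Irr(W)$. Take a character in a regular orbit and extend it trivially to $D$.
\end{proof}

\section{The local blocks}\label{blocks}

\subsection{Counting Brauer characters}
We use the following case of the weight conjecture, which is stated in the introduction of \cite{OAI} as a corollary of the main theorem there.

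\begin{theorem}[\cite{OAI}]\label{awc}
A block of a finite group with abelian defect group has as many irreducible Brauer characters as its Brauer correspondent.
\end{theorem}

By the Fong--Reynolds correspondence $l(c)=|\IBr(T\mid\varphi)|$. This is the number of simple modules of a twisted group algebra of $E$. So the condition $l(c)=|E|$ is equivalent to the following assumption, which we keep from now on.

\begin{assumption}\label{hyp}
The groups $D$ and $E$ are abelian and $\varphi$ extends to $T$.
\end{assumption}

The character $\varphi$ extends if $E$ is cyclic, see \cite[Theorem 8.12]{NavBook}. It also extends if $b$ is principal, since then $\varphi=1$.

\begin{lemma}\label{count}
Let $Q\le D$. Then $l(b_Q)=|E_Q|$, and $\mathrm N_T(Q)$ acts trivially on $\CF'(G_Q,b_Q)$.
\end{lemma}

\begin{proof}
Let $H$ be one of the groups $G_Q$ and $\mathrm N_G(Q,b_Q)=G_Q\mathrm N_T(Q)$. Since $Q$ is normal in $H$, the block idempotents of $H$ lie in $\cO G_Q$. So $b_Q$ is a block of $H$, with maximal Brauer pair $(D,b_D)$. By Theorem \ref{awc} and Assumption \ref{hyp} it has
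\[|\IBr(H\cap T\mid\varphi)|=|H\cap T:G_D|\]
irreducible Brauer characters. For $H=G_Q$ this is the first claim.

Now let $H=\mathrm N_G(Q,b_Q)$ and $A=H/G_Q\cong\mathrm N_E(Q)/E_Q$. The number above is $|A||E_Q|$. By Clifford theory at most $|A|$ irreducible Brauer characters of $H$ lie over a given $A$-orbit on $\IBr(G_Q,b_Q)$. Hence there are at least $|E_Q|=l(b_Q)$ orbits, and all of them are trivial.
\end{proof}

\subsection{A congruence}
The next lemma is a form of Brauer's results on major subsections \cite{Brauer}.

\begin{lemma}\label{congruence}
Let $Q\le D$, $u\in D$ and $\chi\in\Irr(b_Q)$. Then
\[\frac{|G_Q:G_{\Qu}|\,(d^u\chi)(1)}{\chi(1)}\equiv|E_Q:E_{\Qu}|\pmod{\mathfrak p}.\]
In particular $d^u\chi\ne0$.
\end{lemma}

\begin{proof}
Put $C=G_{\Qu}$ and $e=b_{\Qu}$. The left side is the value of the central character of $\chi$ at $y=\Tr_C^{G_Q}(ue)$. Modulo $\mathfrak p$ it equals the value of the central character of $b_D$ at $\Br_D(y)$. By Mackey's formula
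\[\Br_D(y)=\sum{}^gu\,\Br_D({}^ge),\]
where the sum runs over the cosets $gC$ in $G_Q$ with $D\le{}^gC$.

If $\Br_D({}^ge)\ne0$ then $D$ is a defect group of ${}^ge$, so it contains the central $p$-element ${}^gu$ of ${}^gC$. In that case $\Br_D({}^ge)b_D$ equals $b_D$ or $0$. It equals $b_D$ precisely when ${}^g(\langle u\rangle,e)\le(D,b_D)$ in $G_Q$, that is, when $g\in\mathrm C_T(Q)C$. There are $|E_Q:E_{\Qu}|$ such cosets and each contributes $1$.
\end{proof}

\section{Nets}\label{nets}

\subsection{Definition and first properties}
We replace the irreducible characters of the groups in $\cS$ by class functions which have the same behaviour under restriction.

\begin{definition}
Let $\cS_0$ be a nonempty subset of $\cS$ which contains, with each member, all smaller members of $\cS$. A \emph{net} on $\cS_0$ is a family $X=(X_F)_{F\in\cS_0}$ of orthonormal bases $X_F$ of $\CF(F)$ with the following properties. The basis $X_1$ consists of the trivial character, and $\nu|_{F'}\in X_{F'}$ whenever $F'\le F$ are in $\cS_0$ and $\nu\in X_F$. The \emph{standard net} is given by $X_F=\Irr(F)$.
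\end{definition}

For $F'\le F$ in $\cS_0$ and $\mu\in X_{F'}$, Frobenius reciprocity gives
\begin{equation}\label{induce}
\Ind_{F'}^F\mu=\sum_{\nu\in X_F,\ \nu|_{F'}=\mu}\nu .
\end{equation}
If $F_1,F_2\in\cS_0$ lie in a subgroup $F$ of $E$ and $\mu_i\in X_{F_i}$, then Mackey's formula gives
\begin{equation}\label{mackey}
\langle\Ind_{F_1}^F\mu_1,\Ind_{F_2}^F\mu_2\rangle=
\begin{cases}|F:F_1F_2|&\text{if $\mu_1$ and $\mu_2$ agree on }F_1\cap F_2,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Q\le D$ and $F=E_Q$. For $\lambda\in\Irr(D)$ with $F_\lambda\in\cS_0$ and for $\mu\in X_{F_\lambda}$ we put
\[\psi_{\lambda,\mu}=\Ind_{DF_\lambda}^{L_Q}(\hat\lambda\mu).\]
For $u\in D$ and $s\in F$ we have
\begin{equation}\label{values}
\psi_{\lambda,\mu}(us)=\begin{cases}\mu(s)\sum_{\lambda'}\lambda'(u)&\text{if }s\in F_\lambda,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\lambda'$ runs over the $F$-orbit of $\lambda$. So $\psi_{\lambda,\mu}$ depends only on $\mu$ and on this orbit. For the standard net these functions are the irreducible characters of $L_Q$. By linearity in $\mu$ they are orthonormal for every net. If $F\in\cS_0$, they form an orthonormal basis of $\CF(L_Q)$, which we denote by $\Irr^X(L_Q)$.

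\begin{lemma}\label{restrict}
Let $F'\le F=E_Q$ be in $\cS_0$ and $Z=\mathrm C_D(F')$. The restriction of an element of $\Irr^X(L_Q)$ to $Z\times F'$ is a sum of functions $\eta\times\mu'$ with $\eta\in\Irr(Z)$ and $\mu'\in X_{F'}$.
\end{lemma}

\begin{proof}
By Mackey's formula the restriction of $\psi_{\lambda,\mu}$ is a sum of functions $\lambda'|_Z\times\Ind_{F'_\lambda}^{F'}(\mu|_{F'_\lambda})$. Now apply \eqref{induce}.
\end{proof}

\subsection{The main result}
We say that the action of $E$ is \emph{rigid} if for each $1\ne F\in\cS$ there are proper subgroups $F_1,F_2\in\cS$ of $F$ such that
\[F'=(F'\cap F_1)(F'\cap F_2)\qquad\text{for all $F'\in\cS$ with }F'<F.\]
We write $\delta\in\CF'(D)$ for the characteristic function of the identity.

\begin{theorem}\label{net}
There are a net $X$ on $\cS$ and bijective isometries $\Gamma_Q:\CF'(L_Q)\to\CF'(G_Q,b_Q)$, for $Q\le D$, with the following properties.
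\begin{enumerate}[label=(\roman*)]
\item $\Gamma_D(\delta)=\varphi$, and $\Gamma_{{}^tQ}(h)={}^t(\Gamma_Qh)$ for all $t\in T$ and $h\in\CF'(L_Q)$.
\item The bijective isometry $I_Q:\CF(L_Q)\to\CF(G_Q,b_Q)$ defined by
\[d^u\circ I_Q=\Gamma_{\Qu}\circ d^u\qquad(u\in D)\]
maps each element of $\Irr^X(L_Q)$ to an irreducible character or to the negative of one.
\end{enumerate}
If the action of $E$ is rigid, then $X$ can be chosen to be the standard net.
\end{theorem}

Note that $I_Q$ is well defined by (i), and that it is an isometry by \eqref{parseval}.

\subsection{An extremal lemma}
The number of characters enters the proof through the following observation.

\begin{lemma}\label{extremal}
Let $\Lambda$ be a finite set with $|\Lambda|\ge2$ and let $a_\lambda$, $\lambda\in\Lambda$, be positive integers. Let $(n_y)_{y\in Y}$ be a finite family of nonconstant functions $\Lambda\to\mathbb Z$ such that
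\[\sum_{y\in Y}\big(n_y(\lambda)-n_y(\lambda')\big)^2=a_\lambda+a_{\lambda'}\qquad\text{for all }\lambda\ne\lambda'.\]
Then $|Y|\le\sum_\lambda a_\lambda$. If equality holds, there are signs $\varepsilon_y$ and a partition $Y=\bigsqcup_\lambda Y_\lambda$ with $|Y_\lambda|=a_\lambda$ such that $n_y-\varepsilon_y1_{\{\lambda\}}$ is constant for $y\in Y_\lambda$.
\end{lemma}

\begin{proof}
Choose a cyclic ordering $(\lambda_i)_{i\in\mathbb Z/r}$ of $\Lambda$. Then
\[\sum_{y\in Y}\sum_i\big(n_y(\lambda_i)-n_y(\lambda_{i+1})\big)^2=2\sum_\lambda a_\lambda .\]
Each $y$ contributes at least $2$, which proves the inequality.

Suppose that equality holds. Then each $y$ contributes exactly $2$, for every cyclic ordering. So $n_y$ takes two consecutive values, and both of its fibres are arcs in every cyclic ordering. Two sets with at least two elements each can be interlaced, so one fibre is a single point.

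If $r=2$, any partition with the prescribed sizes has the required property for suitable signs. If $r\ge3$, the single point is unique, and this defines the sets $Y_\lambda$. The hypothesis now reads $|Y_\lambda|+|Y_{\lambda'}|=a_\lambda+a_{\lambda'}$ for all $\lambda\ne\lambda'$. As $r\ge3$ we get $|Y_\lambda|=a_\lambda$.
\end{proof}

\section{Construction of the isometries}\label{construction}

In this section we prove Theorem \ref{net}. We construct the maps $\Gamma_Q$ by downward induction on $|Q|$. The basis $X_F$ is constructed together with $\Gamma_Q$ for $Q=\mathrm C_D(F)$. For $Q=D$ we put $\Gamma_D(\delta)=\varphi$. Both functions have norm $1/|D|$, and $I_D(\lambda)=\theta_\lambda$.

\subsection{The inductive situation}
Let $Q<D$ and $F=E_Q$. We assume that a net has been constructed on
\[\cS_0=\{F'\in\cS\mid|\mathrm C_D(F')|>|Q|\},\]
and that maps $\Gamma_R$ satisfying (i) and (ii) have been constructed for all $R$ with $|R|>|Q|$.

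Let $Y$ be the set of characters in $\Irr(b_Q)$ whose kernel contains $Q$, and let $V$ be its span. Let $M=\CF(L_Q/Q)\subseteq\CF(L_Q)$. As $Q$ is central in $G_Q$ and in $L_Q$, both spaces are characterized by the condition that $d^{uz}h=d^uh$ for all $u\in D$ and $z\in Q$.

We have an orthogonal decomposition $M=M^0\oplus M'$. Here $M^0$ is defined by $d^uh=0$ for all $u\in Q$, and $M'$ is defined by $d^uh=0$ for all $u\notin Q$. In the same way $V=V^0\oplus V'$. The map $d^1$ identifies $M'$ with $\CF'(L_Q)$ and $V'$ with $\CF'(G_Q,b_Q)$. In both cases it divides scalar products by $|Q|$. The maps $\Gamma_{\Qu}$ with $u\notin Q$ define a bijective isometry
\[I^0:M^0\to V^0,\qquad d^u\circ I^0=\Gamma_{\Qu}\circ d^u\quad(u\notin Q).\]

Let $\Lambda$ be a set of representatives for the $F$-orbits on $\Irr(D/Q)$. By Lemma \ref{count} we have $\dim V'=|F|=\dim M'$. Therefore
\begin{equation}\label{size}
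|Y|=\dim M=\sum_{\lambda\in\Lambda}|F_\lambda| .
\end{equation}

For $\chi\in Y$ let $\chi^*\in M^0$ be defined by $d^u\chi^*=\Gamma_{\Qu}^{-1}(d^u\chi)$ for $u\notin Q$. Then $\langle\chi,I^0h\rangle=\langle\chi^*,h\rangle$ for all $h\in M^0$.

\subsection{Integrality}
Let $F'\le F$ be in $\cS_0$, let $\lambda\in\Irr(D/Q)$ be $F'$-stable and let $\mu\in X_{F'}$. Then
\[v(F',\lambda,\mu)=\Ind_{DF'}^{L_Q}\big((\hat\lambda-1)\mu\big)\]
lies in $M^0$.

\begin{proposition}\label{integral}
For all $\chi\in Y$ we have $\langle\chi^*,v(F',\lambda,\mu)\rangle\in\mathbb Z$.
\end{proposition}

\begin{proof}
Put $Z=\mathrm C_D(F')$, so that $Q<Z$. Let $\mathrm m$ be the M\"obius function of the lattice of subgroups of $Z$.

\textbf{First step:} We claim that
\begin{equation}\label{moebius}
\chi^*(us)=-\sum_{Q<R\le Z}\mathrm m(Q,R)\,(I_R^{-1}\chi_R)(us)\qquad(u\in Z\setminus Q,\ s\in F').
\end{equation}
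Fix $u$ and $s$. For $\Qu\le S\le Z$ let $\chi^{S}\in\CF'(G_S,b_S)$ be the function $t\mapsto\chi(utb_S)$ on $p$-regular elements. Put $g(S)=(\Gamma_S^{-1}\chi^S)(s)$, which makes sense as $s\in E_S$. Then $\chi^*(us)=g(\Qu)$, and \eqref{transitive} gives $(I_R^{-1}\chi_R)(us)=g(\Ru)$ for $Q<R\le Z$.

Since $\Qu\ne Q$, Weisner's theorem \cite[Corollary 3.9.3]{Stanley} shows that for each $S$ the sum of the numbers $\mathrm m(Q,R)$ over all $R\ge Q$ with $\Ru=S$ is zero. Hence $\sum_{Q\le R\le Z}\mathrm m(Q,R)g(\Ru)=0$, which is \eqref{moebius}.

\textbf{Second step:} By induction $I_R^{-1}\chi_R$ is an integral combination of elements of $\Irr^X(L_R)$ for $R>Q$. The function $(\lambda|_Z-1)\times\mu$ vanishes on $Q\times F'$. So \eqref{moebius}, Lemma \ref{restrict} and Frobenius reciprocity show that the scalar product of $\chi^*$ with
\[w=\Ind_{Z\times F'}^{L_Q}\big((\lambda|_Z-1)\times\mu\big)\]
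is an integer.

We have $\Ind_{Z\times F'}^{DF'}1=\sum_\kappa\Ind_{DF'_\kappa}^{DF'}\hat\kappa$, where $\kappa$ runs over representatives for the $F'$-orbits on $\Irr(D/Z)$. Multiplying by $(\hat\lambda-1)\mu$ and inducing to $L_Q$ gives
\[w=v(F',\lambda,\mu)+\sum_{\kappa\ne1}\Big(v(F'_\kappa,\lambda\kappa,\mu|_{F'_\kappa})-v(F'_\kappa,\kappa,\mu|_{F'_\kappa})\Big).\]
For $\kappa\ne1$ the group $F'_\kappa$ is a proper subgroup of $F'$, and it lies in $\cS_0$ by Lemma \ref{coprime}(b). The proposition follows by induction on $|F'|$.
\end{proof}

\subsection{Labeling the characters}
Let $1\ne\lambda\in\Lambda$. Then $F_\lambda$ has a nontrivial fixed point on $D/Q$, so $F_\lambda\in\cS_0$. For $\mu\in X_{F_\lambda}$ put
\[v_{\lambda,\mu}=v(F_\lambda,\lambda,\mu)=\psi_{\lambda,\mu}-\Ind_{F_\lambda}^F\mu,\]
where the last function is inflated to $L_Q$. These $\dim M-|F|$ functions are linearly independent, so they form a basis of $M^0$. Their scalar products are
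\begin{equation}\label{gram}
\langle v_{\lambda,\mu},v_{\lambda',\mu'}\rangle=\delta_{(\lambda,\mu),(\lambda',\mu')}+\langle\Ind_{F_\lambda}^F\mu,\Ind_{F_{\lambda'}}^F\mu'\rangle .
\end{equation}

\begin{proposition}\label{labels}
There are signs $\varepsilon_\chi$ for $\chi\in Y$, a subset $Y_1\subseteq Y$ with $|F|$ elements, a bijection $(\lambda,\mu)\mapsto\chi_{\lambda,\mu}$ from the set of the above pairs onto $Y\setminus Y_1$, and maps $\pi_\lambda:Y_1\to X_{F_\lambda}$ for $1\ne\lambda\in\Lambda$, such that
\begin{equation}\label{shape}
I^0(v_{\lambda,\mu})=\varepsilon_{\chi_{\lambda,\mu}}\chi_{\lambda,\mu}-\sum_{x\in Y_1,\ \pi_\lambda(x)=\mu}\varepsilon_xx .
\end{equation}
Moreover, for all pairs $(\lambda,\mu)$ and $(\lambda',\mu')$,
\begin{equation}\label{marginal}
|\{x\in Y_1\mid\pi_\lambda(x)=\mu,\ \pi_{\lambda'}(x)=\mu'\}|=\langle\Ind_{F_\lambda}^F\mu,\Ind_{F_{\lambda'}}^F\mu'\rangle .
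\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{integral} the numbers $m_\chi(\lambda,\mu)=\langle\chi,I^0v_{\lambda,\mu}\rangle$ are integers. For $\lambda\in\Lambda$ put
\[n_\chi(\lambda)=\langle\chi^*,\Ind_D^{L_Q}(\lambda-1)\rangle .\]
Then $n_\chi(1)=0$, and \eqref{induce} shows that $n_\chi(\lambda)=\sum_\mu m_\chi(\lambda,\mu)$ for $\lambda\ne1$. As $I^0$ is an isometry, for distinct $\lambda,\lambda'\in\Lambda$ we have
\[\sum_{\chi\in Y}\big(n_\chi(\lambda)-n_\chi(\lambda')\big)^2=\big\|\Ind_D^{L_Q}(\lambda-\lambda')\big\|^2=|F_\lambda|+|F_{\lambda'}| .\]

We claim that no $n_\chi$ is constant. Otherwise the restriction of $\chi^*$ to $D$ is a multiple of the regular character of $D/Q$, and so vanishes outside $Q$. There is some $u\in D\setminus Q$ with $E_{\Qu}=1$. This is clear if $F=1$, and it follows from Lemma \ref{coprime}(a) if $F\ne1$. By Lemma \ref{congruence} the function $d^u\chi^*\in\CF'(D)$ is nonzero. Thus $\chi^*(u)\ne0$, a contradiction.

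By \eqref{size} we are in the case of equality of Lemma \ref{extremal}. We obtain signs $\varepsilon_\chi$ and a partition of $Y$ into sets $Y_\lambda$ of size $|F_\lambda|$. For $\lambda\ne1$ the value $n_\chi(\lambda)$ is $\varepsilon_\chi$ on $Y_\lambda$, is $-\varepsilon_\chi$ on $Y_1$, and is $0$ elsewhere.

Fix $\lambda\ne1$. By \eqref{gram} and \eqref{mackey},
\[\sum_{\chi\in Y}\sum_{\mu}m_\chi(\lambda,\mu)^2=|F_\lambda|\,(1+|F:F_\lambda|)=|Y_\lambda\cup Y_1| .\]
Every $\chi\in Y_\lambda\cup Y_1$ contributes at least $1$ to this sum. Hence for such $\chi$ there is exactly one $\mu$ with $m_\chi(\lambda,\mu)\ne0$, and for it $m_\chi(\lambda,\mu)=n_\chi(\lambda)$. We call it $\pi_\lambda(\chi)$. For all other $\chi$ the numbers $m_\chi(\lambda,\mu)$ vanish. By \eqref{gram} each fibre of $\pi_\lambda$ on $Y_\lambda\cup Y_1$ has $1+|F:F_\lambda|$ elements.

For $\lambda'\ne\lambda$ the equation \eqref{marginal} now follows from \eqref{gram}. Suppose that $|\Lambda|\ge3$ and choose $\lambda'\ne1,\lambda$. Summing \eqref{marginal} over $\mu'$ shows that each fibre of $\pi_\lambda$ on $Y_1$ has
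\[\langle\Ind_{F_\lambda}^F\mu,\Ind_1^F1\rangle=|F:F_\lambda|\]
elements. The same holds if $|\Lambda|=2$. Indeed, the abelian group $F$ then acts faithfully and transitively on the nontrivial characters of $D/Q$, so that $F_\lambda=1$. This proves \eqref{marginal} for $\lambda'=\lambda$. It also shows that each fibre contains exactly one element $\chi_{\lambda,\mu}$ of $Y_\lambda$, which gives \eqref{shape}.
\end{proof}

\subsection{Extending the net}
Recall that $X_F$ is already defined unless $Q=\mathrm C_D(F)$.

\begin{lemma}\label{extend}
If $Q=\mathrm C_D(F)$, then the net extends to $\cS_0\cup\{F\}$. In all cases $X_F$ can be taken to admit a bijection $Y_1\to X_F$, $x\mapsto\nu_x$, with
\begin{equation}\label{nu}
\nu_x|_{F_\lambda}=\pi_\lambda(x)\qquad\text{for all }1\ne\lambda\in\Lambda .
\end{equation}
If the action of $E$ is rigid and the net on $\cS_0$ is standard, we can take $X_F=\Irr(F)$.
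\end{lemma}

\begin{proof}
Suppose first that $Q<\mathrm C_D(F)$. Then there is $1\ne\lambda_0\in\Lambda$ with $F_{\lambda_0}=F$. By \eqref{marginal} and \eqref{mackey}, the map $\pi_{\lambda_0}:Y_1\to X_F$ is a bijection and $\nu_x=\pi_{\lambda_0}(x)$ satisfies \eqref{nu}.

Now let $Q=\mathrm C_D(F)$. Give $\mathbb C^{Y_1}$ the standard hermitian product. By \eqref{marginal}, sending $\Ind_{F_\lambda}^F\mu$ to the characteristic function of $\pi_\lambda^{-1}(\mu)\subseteq Y_1$ defines an isometry from a subspace of $\CF(F)$ into $\mathbb C^{Y_1}$. Since $|Y_1|=|F|$, it extends to a bijective isometry $J:\CF(F)\to\mathbb C^{Y_1}$. Let $X_F$ consist of the functions $\nu_x=J^{-1}(1_{\{x\}})$. Frobenius reciprocity gives \eqref{nu}. By Lemma \ref{coprime}(c) every member of $\cS$ properly contained in $F$ is some $F_\lambda$. So we have obtained a net.

Finally assume in addition that the action is rigid and that the net on $\cS_0$ is standard. Choose $F_1,F_2$ as in the definition of rigidity, and write $F_i=F_{\lambda_i}$ with $1\ne\lambda_i\in\Lambda$. By \eqref{marginal} the map $(\pi_{\lambda_1},\pi_{\lambda_2})$ on $Y_1$ has fibres of the same sizes as the map $\nu\mapsto(\nu|_{F_1},\nu|_{F_2})$ on $\Irr(F)$. Choose a bijection $x\mapsto\nu_x$ from $Y_1$ to $\Irr(F)$ which matches these fibres.

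Let $\lambda\ne1$, so that $F_\lambda<F$. By \eqref{marginal} and \eqref{mackey}, the linear characters $\pi_\lambda(x)$ and $\nu_x$ agree on $F_\lambda\cap F_1$ and on $F_\lambda\cap F_2$. These subgroups generate $F_\lambda$, so \eqref{nu} holds.
\end{proof}

\subsection{Completing the induction}
The functions $\psi_{\lambda,\mu}$ with $\lambda\in\Lambda$ now form an orthonormal basis of $M$. Define a bijective isometry $\bar I:M\to V$ by
\[\bar I(\psi_{1,\nu_x})=\varepsilon_xx\quad(x\in Y_1),\qquad\bar I(\psi_{\lambda,\mu})=\varepsilon_{\chi_{\lambda,\mu}}\chi_{\lambda,\mu}\quad(\lambda\ne1).\]
By \eqref{induce}, \eqref{shape} and \eqref{nu} it extends $I^0$. Passing to orthogonal complements we get $\bar I(M')=V'$. Hence there is a unique bijective isometry $\Gamma_Q$ with $\Gamma_Q\circ d^1=d^1\circ\bar I$ on $M'$. The associated map $I_Q$ agrees with $\bar I$ on $M^0$ and on $M'$, and so on $M$.

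An arbitrary character of $D$ can be written as $\zeta\lambda$, where $\zeta$ is trivial on $[D,F]$ and $\lambda$ is trivial on $\mathrm C_D(F)\supseteq Q$. By \eqref{values} we have $d^u\psi_{\zeta\lambda,\mu}=\zeta(u)\,d^u\psi_{\lambda,\mu}$. Thus
\[I_Q(\psi_{\zeta\lambda,\mu})=\zeta*\bar I(\psi_{\lambda,\mu})\]
is a generalized character of norm $1$. This proves (ii) for $Q$.

We carry out this construction for one subgroup $Q$ in each $E$-orbit of subgroups of the given order. For $t\in T$ we put $\Gamma_{{}^tQ}(h)={}^t(\Gamma_Qh)$. This is well defined by Lemma \ref{count}, so (i) holds. Conjugation by $t$ permutes $\Irr^X(L_Q)$, and $I_{{}^tQ}({}^t\psi)={}^tI_Q(\psi)$. Hence (ii) holds for ${}^tQ$ as well. This completes the proof of Theorem \ref{net}. \qed

\section{Degrees and Galois automorphisms}\label{galois}

We keep the notation of Theorem \ref{net} and take $Q=1$. Write
\[I_1(\psi_{\lambda,\mu})=\varepsilon_{\lambda,\mu}\chi_{\lambda,\mu}\]
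with $\chi_{\lambda,\mu}\in\Irr(b)$ and $\varepsilon_{\lambda,\mu}=\pm1$. This parametrizes $\Irr(b)$ by the pairs consisting of the $E$-orbit of a character $\lambda\in\Irr(D)$ and an element $\mu\in X_{E_\lambda}$. Note that
\[\beta=|D|\varphi(1)/|G_D|\]
is a rational number which is a unit in $\cO$.

\begin{proposition}\label{properties}
Let $\chi=\chi_{\lambda,\mu}$.
\begin{enumerate}[label=(\alph*)]
\item The number $|G:D|/\chi(1)$ is congruent to $\varepsilon_{\lambda,\mu}|E_\lambda|\beta^{-1}$ modulo $\mathfrak p$. In particular $\chi$ has height zero.
\item If $\sigma\in\mathcal I$, then $\chi^\sigma=\chi_{\lambda^\sigma,\mu}$.
\item If $u\in D$ and $\mathrm C_E(u)=1$, then the generalized decomposition number of $\chi$ at $(u,b_{\langle u\rangle})$ is $\pm\sum_{\lambda'}\lambda'(u)$, where $\lambda'$ runs over the $E$-orbit of $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
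For $R\le D$ with $E_R=1$ we have $L_R=D$. Put
\[\gamma_R=\Gamma_R(\delta),\qquad\beta_R=|D|\gamma_R(1)/|G_R| .\]
The function $\xi=I_R(1_D)$ is an irreducible character up to sign, and $d^v\xi=\gamma_{R\langle v\rangle}$ for all $v\in D$. Lemma \ref{congruence} therefore gives $\beta_{R\langle v\rangle}/\beta_R\equiv1$. As $\beta_D=\beta$, we conclude that $\beta_R\equiv\beta\pmod{\mathfrak p}$.

Further, $\gamma_R=d^1\xi$ is an integral multiple of the unique irreducible Brauer character of $b_R$. The Cartan invariant of $b_R$ is $|D|$, so both functions have norm $1/|D|$. Hence they agree up to sign.

Let $u\in D$ with $\mathrm C_E(u)=1$. Such an element exists by Lemma \ref{coprime}(a). Then
\[d^u\chi=\varepsilon_{\lambda,\mu}\,\psi_{\lambda,\mu}(u)\,\gamma_{\langle u\rangle},\]
which proves (c) by \eqref{values}. Substituting this into Lemma \ref{congruence} gives
\[\frac{|G:D|}{\chi(1)}\,\varepsilon_{\lambda,\mu}\,\psi_{\lambda,\mu}(u)\,\beta_{\langle u\rangle}\equiv|E|\pmod{\mathfrak p}.\]
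Since $\psi_{\lambda,\mu}(u)\equiv|E:E_\lambda|$, we obtain (a).

For (b) choose an integer $r$ prime to $p$ such that $\sigma$ raises the $|G|_p$-th roots of unity to their $r$-th powers. The automorphism $\sigma$ fixes all block idempotents and all character values at $p$-regular elements. Hence $\chi^\sigma\in\Irr(b)$ and $d^u(\chi^\sigma)=d^{u^r}\chi$ for all $u\in D$. By \eqref{values} we also have $d^u\psi_{\lambda^\sigma,\mu}=d^{u^r}\psi_{\lambda,\mu}$. Since $\langle u\rangle=\langle u^r\rangle$, it follows that $I_1(\psi_{\lambda^\sigma,\mu})=\varepsilon_{\lambda,\mu}\chi^\sigma$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{mainA}}:
The block $c$ has the maximal Brauer pair $(D,b_D)$, with the same $T$, $E$, $\varphi$ and $\beta$ as $b$. So Theorem \ref{net} applies to $c$. It gives a net $X'$ and a parametrization $\chi'_{\lambda,\mu'}$ of $\Irr(c)$. For each $F\in\cS$ choose a bijection $j_F:X_F\to X'_F$, and put
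\[f(\chi_{\lambda,\mu})=\chi'_{\lambda,\,j_{E_\lambda}(\mu)} .\]
We have $E_{\lambda^\sigma}=E_\lambda$ for $\sigma\in\mathcal I$. So all three assertions follow by applying Proposition \ref{properties} to $b$ and to $c$. \qed

\section{Isotypies}\label{iso}

Recall from \cite[Proposition 4.1]{Broue} that a bijective isometry between the groups of generalized characters of two blocks is perfect if both it and its inverse preserve two properties of class functions: having values in $\cO$, and vanishing on $p$-singular elements. An isotypy between $L$ and $b$ is given by perfect isometries between $L_Q$ and $b_Q$ which commute with the decomposition maps, see \cite[Section 4]{Broue}. The two Brauer categories agree by \ref{pairs}(2).

\begin{theorem}\label{rigid}
Suppose that Assumption \ref{hyp} holds and that the action of $E$ is rigid. Then $b$ is isotypic to the block of $D\rtimes E$.
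\end{theorem}

\begin{proof}
We apply Theorem \ref{net} with the standard net. Then each $I_Q$ is a bijective isometry from $\mathbb Z\Irr(L_Q)$ to $\mathbb Z\Irr(b_Q)$, and these maps commute with the decomposition maps by construction. It remains to see that $I_Q$ is perfect.

A class function $h$ in $\CF(L_Q)$ or $\CF(G_Q,b_Q)$ vanishes on $p$-singular elements if and only if $d^uh=0$ for all $u\ne1$. So this property is preserved in both directions.

By the second main theorem, $h$ has values in $\cO$ if and only if all $d^uh$ have. The $\cO$-valued functions in $\CF'(G_R,b_R)$ form the $\cO$-span of $\IBr(b_R)$, and likewise for $L_R$. Finally $d^1$ maps $\mathbb Z\Irr$ onto $\mathbb Z\IBr$, so $\Gamma_R$ maps $\mathbb Z\IBr(L_R)$ onto $\mathbb Z\IBr(b_R)$. Hence $I_Q$ and its inverse preserve $\cO$-valued functions.
\end{proof}

\noindent\textit{Proof of Theorem \ref{mainB}}:
Assumption \ref{hyp} holds for $b$ and for $c$ in all three cases. By Theorem \ref{rigid} it suffices to check that the action is rigid. Let $1\ne F\in\cS$.

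In case (a) let $|E|$ divide a power of $qr$ for primes $q$ and $r$. Among the members of $\cS$ properly contained in $F$, choose $F_1$ with largest $q$-part and $F_2$ with largest $r$-part. As $E$ is cyclic, $F_1$ contains the Sylow $q$-subgroup and $F_2$ contains the Sylow $r$-subgroup of every other such member.

In case (b) the group $D$ is a direct product of at most two indecomposable $E$-stable subgroups. In each of them the elements of order dividing $p$ form a simple module, so every nontrivial element has the kernel of the action as its stabilizer. Thus $\cS\subseteq\{E,K_1,K_2,1\}$ for two subgroups $K_1$ and $K_2$. At most two nontrivial members of $\cS$ lie properly below $F$, and we choose $F_1,F_2$ so as to include them.

In case (c) we can write $E=A_1\times\dots\times A_n$, where the $A_i$ are the Frobenius complements, and $\cS$ consists of the subproducts. If $F$ has a single factor, take $F_1=F_2=1$. Otherwise let $F_1$ and $F_2$ be obtained from $F$ by omitting two different factors, one each. \qed

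\begin{remark}\label{latin}
Some condition such as rigidity is needed for our argument. Suppose that $E=C_m\times C_m$, and that $\cS$ consists of $1$, $E$ and three pairwise complementary cyclic subgroups of order $m$. The equations \eqref{marginal} for $Q=1$ then say that the three resulting labelings of $Y_1$ are the rows, the columns and the symbols of a Latin square of order $m$. Every Latin square satisfies these equations, while the standard net corresponds to the multiplication table of $C_m$. Theorem \ref{mainA} holds whichever square occurs. To obtain an isotypy in this case one would need further information on the block.
\end{remark}

\end{document}
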